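\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Vl}{V_{\mathfrak{g}}(0,\ell)}
\newcommand{\Ll}{L_{\mathfrak{g}}(0,\ell)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}

\title{\bf A short proof of complete reducibility for twisted modules of affine vertex operator algebras}
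\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem that, at positive integer level, the lower bounded twisted modules for a simple affine vertex operator algebra and an arbitrary automorphism form a semisimple category, equivalent to the one for the associated diagram automorphism. The proof uses neither Zhu's algebra nor $\Delta$-operators, treats all Dynkin types at once, and does not assume the finite order case. It also applies to modules with no grading.
\end{abstract}

\section{Introduction}

Twisted modules are the basic objects in the algebraic approach to orbifold conformal field theory. Huang \cite{H1} defined them for automorphisms of arbitrary order, and Bakalov \cite{B} found their Jacobi identity. When the automorphism is not semisimple, the twisted vertex operators contain logarithms.

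Let $\g$ be a finite dimensional simple Lie algebra and $\ell$ a positive integer. Let $\Ll$ be the simple quotient of the universal affine vertex operator algebra $\Vl$. Frenkel and Zhu \cite{FZ} proved that $\Ll$ is rational, and Li \cite{L} proved the twisted analogue for automorphisms of finite order. For a general automorphism $\varphi$, Yang \cite[Theorems 6.4 and 6.6]{Y} showed that lower bounded $\varphi$-twisted $\Ll$-modules are completely reducible, and that their category depends only on the diagram automorphism $\mu$ underlying $\varphi$. His argument computes in the twisted Zhu's algebra of \cite{HY}, considers type $A_{2n}$ separately, and invokes Li's theorem. Another route is now available. Huang and Sadowski \cite{HS} pass from $\mu$ to $\varphi$ by logarithmic $\Delta$-operators, and Li's theorem can then be applied to $\mu$.

In the present paper we prove Yang's theorem directly (Theorem \ref{main}). Two observations take the place of the tools just mentioned. First, $\Ll$ is defined by a single relation, involving only the highest root vector $e_\theta$. Once $\varphi$ is conjugated so as to preserve the standard Borel subalgebra, $e_\theta$ is an eigenvector of $\varphi$. Its field then has no logarithms, and differs from the $\mu$-twisted field by a power of the variable. So the relation is the same for $\varphi$ and for $\mu$. Second, every nilpotent eigenvector of $\mu$, whether or not it is a root vector, has a nilpotent field. This gives integrability with no case distinctions.

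We rely on textbook facts about Kac--Moody algebras, on Steinberg's theorem that an automorphism preserves a Borel subgroup, and on the description in \cite{B} of twisted modules for the \emph{universal} algebra, which is also the starting point of \cite{Y}. No result of \cite{Y}, \cite{L} or \cite{HS} is used. In particular we do not need, and do not recompute, the twisted Zhu's algebras.

Several ingredients have earlier sources. Lemma \ref{iso} is an explicit form of \cite[Proposition 6.2]{B}. Huang \cite{H2} proved the semisimple case of Lemma \ref{normal}. He also identified the universal lower bounded twisted $\Ll$-modules with explicit quotients of induced modules, and Proposition \ref{relation} is close to that description. For finite order automorphisms, nilpotent fields on standard modules are studied in \cite{L} and \cite{Bo}. Lemma \ref{sl2} is due to Lepowsky and Primc \cite{LP}, and we prove it by the method of Meurman and Primc \cite{MP}. The use of a basis of nilpotent elements in Proposition \ref{standard} follows the untwisted argument of Dong, Li and Mason \cite{DLM}.

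Sections 2 and 3 collect what we need about twisted modules and affine Lie algebras. Section 4 compares $\varphi$ with $\mu$ for $\Vl$. Section 5 passes to $\Ll$ and proves the theorem.

\section{Logarithmic twisted modules}

Let $V$ be a vertex operator algebra, with $Y(u,x)=\sum_{r\in\Z}u_rx^{-r-1}$. Write an automorphism of $V$ as $g=\sigma e^{2\pi i\CN}$, where $\sigma$ is semisimple and $\CN$ is a locally nilpotent derivation commuting with $\sigma$. For $m\in\C$ put $V^{[m]}=\{v\mid \sigma v=e^{2\pi im}v\}$.

\begin{defn}
A \emph{weak $g$-twisted $V$-module} is a vector space $W$ with operators $v[m]$, for $m\in\C$ and $v\in V^{[m]}$, depending linearly on $v$. We require that $v[m]w=0$ for $\Re m$ large, that $\one[m]=\delta_{m,-1}$, and that
\begin{multline}\label{jacobi}
\sum_{j\ge0}(-1)^j\binom rj\Big(u[m+r-j]\,v[k+j]-(-1)^r\,v[k+r-j]\,u[m+j]\Big)\\
=\sum_{j\ge0}\bigg(\Big(\binom{m+\CN}{j}u\Big)_{r+j}v\bigg)[m+k-j]
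\end{multline}
for $u\in V^{[m]}$, $v\in V^{[k]}$ and $r\in\Z$. We set $Y_0^g(v,x)=\sum_m v[m]x^{-m-1}$. The twisted vertex operator is $Y^g(v,x)=Y_0^g(e^{-\CN\log x}v,x)$.
\end{defn}

This is the definition of \cite[Section 5]{B}, where $g^{-1}$ is written for our $g$. The equivariance and $L(-1)$-derivative properties hold for $Y^g$. The latter, together with \eqref{jacobi} for the conformal vector $u=\omega$, gives
\begin{equation}\label{L0}
[L(0),v[m]]=\big((\wt v-m-1-\CN)v\big)[m].
\end{equation}
Let $\Omega(W)$ be the space of vectors killed by all $v[m]$ with $\Re(\wt v-m-1)<0$.

\begin{defn}\label{lb}
A \emph{lower bounded $g$-twisted $V$-module} is a weak one with the following compatible structures:
\begin{itemize}
\item[(a)] a decomposition into generalized eigenspaces $W_{[n]}$ of $L(0)$, such that $W_{[n+l]}=0$ for each $n$ and all sufficiently negative real $l$;
\item[(b)] a locally finite action of $g$ with $g\,v[m]\,g^{-1}=(gv)[m]$;
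\item[(c)] a grading by $\{n\in\C\mid\Re n\ge0\}$ in which $v[m]$ has degree $\wt v-m-1$, and for which $\Omega(W)$ is the sum of the components with $\Re n=0$.
\end{itemize}
It is \emph{grading-restricted} if the joint generalized eigenspaces of $L(0)$ and $g$ are finite dimensional.
\end{defn}

In \cite{Y} the identity \eqref{jacobi} is replaced by a duality property. The two formulations are equivalent by \cite[Section 2]{HY}.

Homomorphisms are linear maps commuting with the vertex operators. They are not required to respect (b) or (c). Semisimplicity has to be understood in this sense, since one can always let $g$ act on $W\otimes\C^2$ with a Jordan block in the second factor.

\begin{lemma}\label{basic}
Let $W$ be a weak $g$-twisted module, $u\in V^{[m]}$ and $v\in V^{[k]}$.
\begin{itemize}
\item[(1)] If $Y_0^g(v,x)=0$, then $Y_0^g(u_rv,x)=0$ for all $r\in\Z$.
\item[(2)] If $\CN u=0$ and $u_rv=0$ for $r\ge0$, then the modes of $u$ commute with those of $v$, and $Y_0^g(u_{-1}v,x)=Y_0^g(u,x)Y_0^g(v,x)$.
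\end{itemize}
\end{lemma}

\begin{proof}
In (1) the left side of \eqref{jacobi} vanishes. So $(u_rv)[m+k]$ is a combination of modes of vectors $u'_{r'}v$, with $r'>r$ and $u'$ in the finite dimensional space $\C[\CN]u$. These vectors are zero for large $r'$, and descending induction on $r$, for all elements of $\C[\CN]u$ at once, proves (1). For (2), take $r=0$ and then $r=-1$ in \eqref{jacobi}.
\end{proof}

\section{Affine Lie algebras and their vertex operator algebras}

Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$ and Chevalley generators. Let $\theta$ be the highest root, and normalize the invariant form by $\langle\theta,\theta\rangle=2$. Choose root vectors $e_\theta,f_\theta$ for $\pm\theta$ with $\langle e_\theta,f_\theta\rangle=1$, and put $h_\theta=[e_\theta,f_\theta]$. Let $\rho^\vee\in\h$ take the value $1$ on every simple root.

For an automorphism $\varphi=\sigma e^{2\pi i\CN}$ of $\g$, let $\g_\varphi^{[m]}$ be the eigenspace of $\sigma$ with eigenvalue $e^{2\pi im}$. The twisted affinization of \cite{B} is
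\[
\hg[\varphi]=\coprod_{m\in\C}\g_\varphi^{[m]}\otimes t^m\oplus\C\kk,
\]
with $\kk$ central and
\[
[a\otimes t^m,b\otimes t^k]=[a,b]\otimes t^{m+k}+\delta_{m+k,0}\langle(m+\CN)a,b\rangle\kk.
\]
A module has \emph{level} $\ell$ if $\kk$ acts as $\ell$. It is \emph{restricted} if each vector is killed by $\g_\varphi^{[m]}\otimes t^m$ for $\Re m$ large.

Let $\mu$ be a diagram automorphism of order $T$, possibly trivial. Write $\g^{[m]}=\g_\mu^{[m]}$ for $m\in\frac1T\Z$ and $\h^{[0]}=\h\cap\g^{[0]}$. We write $a(m)$ for the action of $a\otimes t^m\in\hg[\mu]$. We use the following four facts from \cite{K}.

\medskip\noindent
{\bf (K1)} \cite[Theorem 7.4, Proposition 8.3, Theorem 8.3]{K} The algebra $\g^{[0]}$ is simple, with Cartan subalgebra $\h^{[0]}$, and its simple roots are the restrictions of those of $\g$. Each $\g^{[m]}$ is a nontrivial irreducible $\g^{[0]}$-module. The algebra $\hg[\mu]$ is a derived affine Kac--Moody algebra. Its Chevalley generators $E_j,F_j$ have the form $a\otimes t^m$ with $a$ of nonzero $\h^{[0]}$-weight, hence nilpotent. The $E_j$ generate
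\[
\widehat\n_+=(\n_+\cap\g^{[0]})\oplus\coprod_{m>0}\g^{[m]}\otimes t^m .
\]

The \emph{standard} modules are the irreducible integrable highest weight modules. Let $\theta^1$ be the highest weight of $\g^{[1/T]}$, so that $\theta^1=\theta$ if $T=1$. The standard modules of level $\ell$ are the $L_{(\g,\mu)}(\lambda,\ell)$ whose highest weight $\lambda\in(\h^{[0]})^*$ is dominant integral and satisfies
\begin{equation}\label{list}
\frac{2\,\big(\ell/T-\langle\lambda,\theta^1\rangle\big)}{\langle\theta^1,\theta^1\rangle}\in\N .
\end{equation}
There are finitely many of them. Each is graded by a \emph{depth} $p\in\frac1T\N$, with finite dimensional components. The highest weight vector has depth $0$, and $a(m)$ lowers depth by $m$.

\medskip\noindent
{\bf (K2)} \cite[Theorem 10.7]{K} Suppose that each vector of a $\hg[\mu]$-module is killed by all sufficiently long products of the $E_j$, and that each $F_j$ acts locally nilpotently. Then the module is a direct sum of standard modules.

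\medskip\noindent
{\bf (K3)} \cite[Proposition 11.4]{K} If the $\h^{[0]}$-weight $\beta$ occurs at depth $p$ in $L_{(\g,\mu)}(\lambda,\ell)$, then $\langle\beta,\beta\rangle\le\langle\lambda,\lambda\rangle+2\ell p$.

\medskip\noindent
{\bf (K4)} \cite[Corollary 10.4]{K} The kernel $J$ of $\Vl\to\Ll$ is generated, as a $\hg[1]$-module, by the singular vector $e_\theta(-1)^{\ell+1}\one$.

\medskip
The automorphisms of $\g$ act on $\Vl$ and $\Ll$. Since $\g$ is the weight one subspace and generates these algebras, all their automorphisms arise in this way.

\begin{lemma}\label{nilp}
If $a\in\g$ is nilpotent, then $a(-1)^N\one=0$ in $\Ll$ for large $N$.
\end{lemma}

\begin{proof}
Applying an automorphism, we may assume $a\in\n_+$. A nonzero weight component of $a(-1)^N\one$ has depth $N$ and a weight $\beta$ with $\beta(\rho^\vee)\ge N$. By (K3) and the Cauchy--Schwarz inequality, $N^2\le2\ell N\langle\rho^\vee,\rho^\vee\rangle$. This bounds $N$.
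\end{proof}

\section{Twisted modules for $\Vl$}

On a weak $\varphi$-twisted $\Vl$-module, write $a[m]=(a(-1)\one)[m]$ and $a^\varphi(x)=Y_0^\varphi(a(-1)\one,x)$ for $a\in\g_\varphi^{[m]}$.

\begin{thm}[{\cite[Theorem 6.3]{B}}]\label{bak}
The assignment $a\otimes t^m\mapsto a[m]$ identifies weak $\varphi$-twisted $\Vl$-modules with restricted $\hg[\varphi]$-modules of level $\ell$.
\end{thm}

The homomorphisms on the two sides agree, because $\g$ generates $\Vl$.

Suppose that $a\in\g_\varphi^{[m]}$ is nilpotent and $\CN a=0$. Then $\langle a,a\rangle=0$, so $a(r)a(-1)^N\one=0$ for $r\ge0$. By Lemma \ref{basic}(2), the coefficients of $a^\varphi(x)$ commute and
\begin{equation}\label{power}
Y_0^\varphi\big(a(-1)^N\one,x\big)=a^\varphi(x)^N\qquad(N\in\N).
\end{equation}

We next choose a representative of the conjugacy class of $\varphi$ for which \eqref{power} applies to $e_\theta$.

\begin{lemma}\label{normal}
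Let $\mu$ be the diagram automorphism congruent to $\varphi$ modulo inner automorphisms. Then $\varphi$ is conjugate to $\sigma e^{2\pi i\ad y}$, where
\[
\sigma=\mu e^{2\pi i\ad h},\qquad h\in\h^{[0]},\qquad y\in\n_+,\qquad \sigma y=y .
\]
\end{lemma}

\begin{proof}
Every automorphism of a connected linear algebraic group preserves a Borel subgroup, and a semisimple one also preserves a maximal torus in such a subgroup \cite[Theorems 7.2 and 7.5]{S}. Let $B$ be the Borel subgroup of the adjoint group with Lie algebra $\h\oplus\n_+$. After an inner conjugation, $\varphi$ normalizes $B$, and hence so do its Jordan factors.

The unipotent factor lies in the identity component $B$ of the normalizer. So it equals $e^{2\pi i\ad y}$ for a unique $y\in\n_+$, and the semisimple factor $\sigma$ fixes $y$. Apply the second statement above to $\sigma$ acting on $B$. After conjugation by an element of $B$, we get $\sigma\h=\h$, and so $\sigma=\mu e^{2\pi i\ad h'}$ with $h'\in\h$. Write $h'=h+(1-\mu^{-1})z$ with $h\in\h^{[0]}$ and $z\in\h$. Conjugation by $e^{2\pi i\ad z}$ replaces $h'$ by $h$. Both conjugations preserve $\n_+$.
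\end{proof}

Replacing $Y^\varphi(v,x)$ by $Y^\varphi(\tau^{-1}v,x)$ identifies $\varphi$-twisted modules with $\tau\varphi\tau^{-1}$-twisted modules, whether weak or lower bounded. From now on we therefore assume that $\varphi$ has the form in Lemma \ref{normal}. Then $\CN=\ad y$ on $\g$.

\begin{lemma}\label{iso}
There is a Lie algebra isomorphism $\iota:\hg[\mu]\to\hg[\varphi]$ that fixes $\kk$ and satisfies
\[
\iota(a\otimes t^m)=a\otimes t^{m+c}+\big(\delta_{m,0}\langle h,a\rangle+\delta_{m+c,0}\langle y,a\rangle\big)\kk
\]
for $a\in\g^{[m]}$ with $[h,a]=ca$.
\end{lemma}

\begin{proof}
The map is bijective, since each eigenspace of $\sigma$ is a sum of joint eigenspaces of $\mu$ and $\ad h$. Let $b\in\g^{[k]}$ with $[h,b]=db$. The coefficient of $\kk$ in $[\iota(a\otimes t^m),\iota(b\otimes t^k)]$ is
\[
\delta_{m+k+c+d,0}\big((m+c)\langle a,b\rangle+\langle[y,a],b\rangle\big).
\]
Now $\langle a,b\rangle=0$ unless $c+d=0$, and $c\langle a,b\rangle=\langle h,[a,b]\rangle$. So this coefficient equals
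\[
\delta_{m+k,0}\big(m\langle a,b\rangle+\langle h,[a,b]\rangle\big)+\delta_{m+k+c+d,0}\langle y,[a,b]\rangle,
\]
which is the coefficient of $\kk$ in $\iota[a\otimes t^m,b\otimes t^k]$. The other terms clearly agree.
\end{proof}

The map $\iota$ preserves restrictedness and level. Thus weak $\varphi$-twisted and weak $\mu$-twisted $\Vl$-modules are both identified with restricted $\hg[\mu]$-modules of level $\ell$. On such a module we write $a[m]$ for the $\varphi$-twisted modes and $a(m)$ for the $\mu$-twisted ones.

\section{Twisted modules for $\Ll$}

We first show that the condition for descending to $\Ll$ involves neither $h$ nor $y$. Since $\mu$ fixes $\theta$, we have $\mu e_\theta=e^{2\pi is}e_\theta$ for some $s\in[0,1)$.

\begin{prop}\label{relation}
A restricted $\hg[\mu]$-module of level $\ell$ is a weak $\varphi$-twisted $\Ll$-module if and only if $e_\theta^\mu(x)^{\ell+1}=0$ on it.
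\end{prop}

\begin{proof}
The vector $e_\theta$ is an eigenvector of $\mu$ and $\ad h$. Since $h\in\h$ and $y\in\n_+$, we have
\[
[y,e_\theta]=0,\qquad \langle h,e_\theta\rangle=\langle y,e_\theta\rangle=0 .
\]
Lemma \ref{iso} gives $e_\theta^\varphi(x)=x^{-\theta(h)}e_\theta^\mu(x)$, and then \eqref{power} gives
\[
Y_0^\varphi\big(e_\theta(-1)^{\ell+1}\one,x\big)=x^{-(\ell+1)\theta(h)}\,e_\theta^\mu(x)^{\ell+1}.
\]
By (K4) and Lemma \ref{basic}(1), the left side is zero if and only if $Y_0^\varphi$ vanishes on $J$.
\end{proof}

To determine the modules satisfying this relation, we start with untwisted $\hsl$.

\begin{lemma}[\cite{LP}]\label{sl2}
Let $e,f,h_\theta$ be the usual basis of $\mathfrak{sl}_2$. On a standard $\hsl$-module $M$ of level $\ell$, the field $\sum_{r\in\Z}e(r)x^{-r-1}$ has zero $(\ell+1)$-th power.
\end{lemma}

\begin{proof}
Let $R\subset V_{\mathfrak{sl}_2}(0,\ell)$ be the $\mathfrak{sl}_2$-module generated by $e(-1)^{\ell+1}\one$. It is irreducible of highest weight $2\ell+2$, and it is killed by all positive modes. Hence, on $M$,
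\begin{equation}\label{loop}
[b(m),Y(u,x)]=x^m\,Y(b(0)u,x)\qquad(b\in\mathfrak{sl}_2,\ u\in R).
\end{equation}
So the coefficients of the series $Y(u,x)w$, for $u\in R$ and $w\in M$, span a submodule $M'$.

Let $\pi$ be the projection onto the depth zero space $M_0$, which has highest weight at most $\ell$. By \eqref{loop}, $u\mapsto x^{\ell+1}\pi Y(u,x)|_{M_0}$ is an $\mathfrak{sl}_2$-map $R\to\operatorname{End}M_0$. It is zero, because the weights of $\operatorname{End}M_0$ are at most $2\ell$. For $m<0$ we have $\pi b(m)=0$, and thus $\pi Y(u,x)b(m)=-x^m\pi Y(b(0)u,x)$. Since the negative modes generate $M$ from $M_0$, induction gives $\pi M'=0$. As $M$ is irreducible, $M'=0$. Now apply \eqref{power}.
\end{proof}

\begin{prop}\label{standard}
A restricted $\hg[\mu]$-module $W$ of level $\ell$ satisfies $e_\theta^\mu(x)^{\ell+1}=0$ if and only if it is a direct sum of standard modules.
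\end{prop}

\begin{proof}
Assume the relation, and fix a nonzero $w\in W$. By Proposition \ref{relation} with $\varphi=\mu$, $W$ is a weak $\mu$-twisted $\Ll$-module.

Let $a\in\g^{[m]}$ be nilpotent. By Lemma \ref{nilp} and \eqref{power}, $a^\mu(x)^N=0$ for some $N$. Let $A$ be the commutative algebra generated by the modes of $a$, modulo the annihilator of $w$. Up to a power of $x$, the image of $a^\mu(x)$ is a nilpotent element of $A((x))$. It vanishes modulo every prime ideal of $A$, since Laurent series over a domain form a domain. So its coefficients are nilpotent in $A$. As $w$ is arbitrary, $a(m)$ is locally nilpotent on $W$. In particular, all $E_j$ and $F_j$ are locally nilpotent.

The nilpotent elements of $\g^{[m]}$ span a nonzero subspace stable under $\exp(\ad\g^{[0]})$. By (K1) they span $\g^{[m]}$. Thus $\mathfrak p=\coprod_{m\ge0}\g^{[m]}\otimes t^m$ has a basis of elements $a\otimes t^m$ with $a$ nilpotent. Choose $m_0>0$ such that the ideal $\mathfrak p_{\ge m_0}$ kills $w$, and let $b_1,\dots,b_k$ be the basis elements with $m<m_0$. By the Poincar\'e--Birkhoff--Witt theorem,
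\[
U(\mathfrak p)w=\C[b_1]\cdots\C[b_k]\,w .
\]
This space is finite dimensional, since each $b_j$ is locally nilpotent. The algebra $\widehat\n_+$ acts on it through the solvable quotient $\widehat\n_+/\mathfrak p_{\ge m_0}$. By Lie's theorem the $E_j$ are simultaneously triangular on it, and being nilpotent they are strictly triangular. Hence all long products of the $E_j$ kill $w$, and (K2) applies.

Conversely, let $W$ be standard. The operators
\begin{equation}\label{triple}
e_r=e_\theta(r+s),\qquad f_r=f_\theta(r-s),\qquad h_r=h_\theta(r)+s\ell\,\delta_{r,0}\qquad(r\in\Z)
\end{equation}
satisfy $[e_r,f_k]=h_{r+k}+r\ell\,\delta_{r+k,0}$ and make $W$ an $\hsl$-module of level $\ell$. The Chevalley generators $e_0$ and $f_1$ come from $\widehat\n_+$, so long products of them kill any given vector. The generators $f_0$ and $e_{-1}$ are locally nilpotent by (K3): under their powers, the depth changes linearly while the square length of the weight grows quadratically. By (K2), $W$ is a direct sum of standard $\hsl$-modules. Lemma \ref{sl2} now applies to $\sum_re_rx^{-r-1}=x^se_\theta^\mu(x)$.
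\end{proof}

It remains to supply the structures in Definition \ref{lb}.

\begin{lemma}\label{grading}
A standard $\hg[\mu]$-module $W$ of level $\ell$, viewed as a weak $\varphi$-twisted $\Ll$-module, can be made lower bounded and grading-restricted.
\end{lemma}

\begin{proof}
Let $D$ act as $p-\beta(h)$ on vectors of depth $p$ and weight $\beta$. By (K3), $|\beta(h)|=O(\sqrt{p+1})$. So for each real $C$, the eigenspaces of $D$ with eigenvalues of real part at most $C$ have a finite dimensional sum. For $a\in\g_\varphi^{[m]}$, Lemma \ref{iso}, the bracket of $\hg[\varphi]$ and \eqref{L0} give, respectively,
\[
[D,a[m]]=-m\,a[m],\qquad [y[0],a[m]]=(\CN a)[m],\qquad [L(0),a[m]]=-m\,a[m]-(\CN a)[m].
\]
Hence $L(0)+y[0]-D$ commutes with $\hg[\varphi]$. It preserves the highest weight line, so it is a scalar.

The operator $y[0]$ commutes with $D$. Since $y\in\n_+$, it is a sum of operators that strictly raise the eigenvalue of $\rho^\vee(0)$. So it is nilpotent on each eigenspace of $D$. These eigenspaces are therefore the generalized eigenspaces $W_{[n]}$ of $L(0)$. This proves (a) and the grading restriction.

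Let $\varphi$ act on $W$ as $e^{-2\pi iL(0)}$. Then (b) follows from \eqref{L0}.

For (c), choose an eigenvalue $n_0$ of $L(0)$ with least real part, and give $W_{[n]}$ degree $n-n_0$. Vectors whose degree has real part $0$ lie in $\Omega(W)$. Conversely, $\Omega(W)$ is graded, and any nonzero homogeneous vector in it generates $W$. By the Poincar\'e--Birkhoff--Witt theorem for $\hg[\varphi]$, the degree of such a vector has the least possible real part, namely $0$.
\end{proof}

We can now prove the main theorem. Let $\theta^0$ be the highest root of $\g^{[0]}$.

\begin{thm}\label{main}
Let $\g$ be a finite dimensional simple Lie algebra, $\ell$ a positive integer and $\varphi$ any automorphism of $\g$. Let $\mu$ be the diagram automorphism congruent to $\varphi$ modulo inner automorphisms.
\begin{itemize}
\item[(1)] The following categories are equivalent:
\begin{itemize}
\item[(i)] lower bounded $\varphi$-twisted $\Ll$-modules;
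\item[(ii)] lower bounded $\mu$-twisted $\Ll$-modules;
\item[(iii)] direct sums of standard $\hg[\mu]$-modules of level $\ell$.
\end{itemize}
\item[(2)] Every lower bounded $\varphi$-twisted $\Ll$-module is completely reducible. So is every weak one.
\item[(3)] The irreducible modules are exactly the $L_{(\g,\mu)}(\lambda,\ell)$ with $\lambda$ dominant integral and satisfying \eqref{list}. They are finite in number and grading-restricted, and their highest weights satisfy
\[
\langle\lambda,\theta^0\rangle\le\langle\lambda,\theta\rangle\le\ell .
\]
If $\varphi$ is inner, every dominant integral $\lambda$ with $\langle\lambda,\theta\rangle\le\ell$ occurs.
\end{itemize}
\end{thm}

\begin{proof}
By Propositions \ref{relation} and \ref{standard}, the category of weak $\varphi$-twisted $\Ll$-modules is identified with (iii). By Lemma \ref{grading}, every object of (iii) can be made lower bounded, one summand at a time. The lower bound is uniform because there are finitely many standard modules of level $\ell$. So (i) is equivalent to (iii), and the case $\varphi=\mu$ gives (ii). This proves (1), (2), and all of (3) except the inequalities.

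In the notation of \eqref{triple}, the highest weight vector is killed by $f_1$, and $[f_1,e_{-1}]=\ell-h_0$ acts on it as $(1-s)\ell-\langle\lambda,\theta\rangle$. This number is nonnegative, since $e_{-1}$ is locally nilpotent. Hence $\langle\lambda,\theta\rangle\le(1-s)\ell\le\ell$. Finally, $\theta^0$ is the restriction of a root of $\g$. So $\theta|_{\h^{[0]}}-\theta^0$ is a sum of simple roots of $\g^{[0]}$, and $\langle\lambda,\theta^0\rangle\le\langle\lambda,\theta\rangle$.
\end{proof}

\begin{rema}
Part (1) is Theorem 6.6 of \cite{Y}, and parts (2) and (3) contain Theorem 6.4 of \cite{Y}. For $\g$ of type $A_{2n}$ and $\mu\ne1$, we have $s=\frac12$, so the proof gives $\lambda((\theta^0)^\vee)\le2\langle\lambda,\theta\rangle\le\ell$. The bound involving $\theta^0$ in that case therefore also holds when the form is normalized for $\g^{[0]}$.
\end{rema}

\begin{thebibliography}{DLM}

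\bibitem[B]{B} B. Bakalov, Twisted logarithmic modules of vertex algebras, \emph{Comm. Math. Phys.} {\bf 345} (2016), 355--383; arXiv:1504.06381.

\bibitem[Bo]{Bo} J. Borcea, Annihilating fields of standard modules for affine Lie algebras, arXiv:math/0105021.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, \emph{Adv. Math.} {\bf 132} (1997), 148--166.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} {\bf 66} (1992), 123--168.

\bibitem[H1]{H1} Y.-Z. Huang, Generalized twisted modules associated to general automorphisms of a vertex operator algebra, \emph{Comm. Math. Phys.} {\bf 298} (2010), 265--292.

\bibitem[H2]{H2} Y.-Z. Huang, Lower-bounded and grading-restricted twisted modules for affine vertex (operator) algebras, arXiv:2003.09107.

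\bibitem[HS]{HS} Y.-Z. Huang and C. Sadowski, Weight-one elements of vertex operator algebras and automorphisms of categories of generalized twisted modules, arXiv:2211.05334.

\bibitem[HY]{HY} Y.-Z. Huang and J. Yang, Associative algebras for (logarithmic) twisted modules for a vertex operator algebra, arXiv:1603.04367.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[L]{L} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} {\bf 193} (1996), 203--236; arXiv:q-alg/9504022.

\bibitem[LP]{LP} J. Lepowsky and M. Primc, \emph{Structure of the Standard Modules for the Affine Lie Algebra $A_1^{(1)}$}, Contemp. Math. {\bf 46}, Amer. Math. Soc., 1985.

\bibitem[MP]{MP} A. Meurman and M. Primc, Annihilating fields of standard modules of $\mathfrak{sl}(2,\C)^{\sim}$ and combinatorial identities, \emph{Mem. Amer. Math. Soc.} {\bf 137} (1999), no. 652.

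\bibitem[S]{S} R. Steinberg, Endomorphisms of linear algebraic groups, \emph{Mem. Amer. Math. Soc.} {\bf 80} (1968).

\bibitem[Y]{Y} J. Yang, Twisted representations of vertex operator algebras associated to affine Lie algebras, arXiv:1605.07223.

\end{thebibliography}

\end{document}
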